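# No effective syntax for preservation or order-invariance on finite structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Łoś–Tarski and Lyndon theorems fail on finite structures. We prove that they cannot be repaired: no recursively enumerable fragment of first-order logic captures the properties preserved under extensions, or the monotone properties, even on finite graphs. Of the eight kinds of maps obtained by requiring homomorphisms to be injective, surjective or strong, only arbitrary homomorphisms and isomorphisms admit such a fragment. We also prove that order-invariant first-order logic has no effective syntax. All results are unconditional.

## 1. Introduction

A preservation theorem matches a semantic property of first-order sentences with a syntactic fragment. Lopez [18] gives a topological framework for studying when a given fragment does this. Of the four classical theorems in his Table 1, three fail on finite structures. This leaves the question whether some other fragment works.

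**Definition.** A set $\mathcal S$ of sentences has an *effective syntax* if there is a recursively enumerable (r.e.) set $\mathcal F\subseteq\mathcal S$ such that every sentence of $\mathcal S$ is equivalent to one in $\mathcal F$ on the finite structures under consideration.

### Previous results

The Łoś–Tarski theorem fails in the finite (Tait [25]), even on graphs (Chen and Flum [8]). Lyndon's theorem fails too (Ajtai and Gurevich [1]; see also [16, 23]), as does the theorem for injective homomorphisms [2]. Dawar and Sankaran [9] showed that no fixed level of the quantifier alternation hierarchy contains all extension-closed first-order properties. In contrast, Rossman [22] proved that existential positive sentences capture preservation under homomorphisms in the finite.

Alechina and Gurevich [3] proposed looking for new syntactic characterisations of the old semantic properties, and Stolboushkin [23] raised this possibility for monotonicity. Undecidability of the semantic property does not settle the matter: preservation under homomorphisms is undecidable, yet has an effective syntax.

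A sentence using an extra symbol $<$ is *order-invariant* if, on each finite structure, it has the same truth value for all linear orders $<$. Order-invariant sentences collapse to plain first-order logic on trees [5] and on classes of bounded tree-depth [10], but not in general (Gurevich; see [17, Chapter 5]). Invariance is decidable for two-variable sentences [26]. Eickmeyer, Elberfeld and Harwath [10, Section 3] ask whether a logic with decidable syntax captures the order-invariant sentences on all finite structures, and write that an answer "seems out of reach".

To my knowledge, the existence of an effective syntax was open in all the cases below.

### New results

Graphs are finite, undirected and loopless. A homomorphism is *strong* if it also reflects every relation. An *embedding* is an injective strong homomorphism.

Both theorems hold over graphs. They also hold over all finite $\sigma$-structures, for every finite relational vocabulary $\sigma$ with a symbol of arity at least 2.

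**Theorem A.** For each of the following kinds of maps, the first-order sentences preserved under it have no effective syntax:

1. embeddings;
2. injective homomorphisms;
3. bijective homomorphisms;
4. strong homomorphisms;
5. surjective homomorphisms;
6. strong surjective homomorphisms.

The same holds for the sentences that are monotone in one additional unary predicate.

The other two combinations of "injective", "surjective" and "strong" give homomorphisms and isomorphisms. These have an effective syntax, by Rossman's theorem and trivially. So Theorem A completes the classification.

**Theorem B.** The order-invariant first-order sentences have no effective syntax.

Thus no logic with decidable syntax and a computable translation into first-order logic (with order, for Theorem B) captures these properties. Some such effectiveness requirement is necessary. Without it, one could "capture" order-invariance by declaring a sentence false on all structures at least as large as its smallest violation of invariance.

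**Corollary C.** Let $T$ be a consistent r.e. extension of Peano arithmetic. There is a first-order definable hereditary class of graphs none of whose first-order definitions can be proved hereditary in $T$. There is also an order-invariant first-order property of graphs none of whose definitions can be proved order-invariant in $T$.

*Proof.* Hereditary classes are the complements of classes closed under embeddings. For a given sentence, heredity and invariance are $\Pi^0_1$ statements, so $T$ proves them only when they are true. The sentences for which $T$ proves them form an r.e. set. Apply Theorems A and B. ∎

### Method

We construct two families of finite structures on which the eventual truth value of every sentence is computable. A sentence with the required semantic property separates the families exactly when a Diophantine equation has no solution. An effective syntax would therefore enumerate the unsolvable equations.

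Stolboushkin and Taitslin [24] similarly played a decidable theory against an effective syntax, for finite queries over a specially constructed infinite domain. Our symmetric two-element fibres are in the spirit of Cai, Fürer and Immerman [7]. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

Write $A\equiv_k B$ if $A$ and $B$ satisfy the same sentences of quantifier rank at most $k$. Interpretations are first-order, and may use tuples and a fixed number of disjoint copies. We use these standard facts [17].

- Finite linear orders with at least $2^k$ elements are $\equiv_k$-equivalent.
- Disjoint unions preserve $\equiv_k$, as does restriction to a union of unary predicates.
- An interpretation $J$ translates each sentence $\psi$ into a sentence $\psi\circ J$ about the original structure. Its rank is computably bounded in terms of the rank of $\psi$.

### 2.1 The equation

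Fix an r.e., nonrecursive set $K$ of positive integers. By the Davis–Putnam–Robinson–Matiyasevich theorem [19], there is an integer polynomial $F$ such that $a\in K$ if and only if $F(a,z)=0$ for some $z\in\mathbb Z^r$. Put $s=2r$ and write

$$F(a,\,x_1-x_{r+1},\dots,x_r-x_{2r})^2=p(a,x)-q(a,x),$$

where $p$ and $q$ have nonnegative integer coefficients. Adding the same terms to both, we may assume $p,q\ge a+\sum_i x_i$.

Throughout, $a$ and the $x_i$ are positive integers, and "$x$ is large" means that $\min_i x_i$ is large. We have:

- If $a\notin K$, then $p(a,x)>q(a,x)$ for all $x$.
- If $a\in K$, then $p(a,x)=q(a,x)$ for arbitrarily large $x$.

### 2.2 The criterion

A family $(A_{a,x})$ of finite structures over a fixed vocabulary is *convergent* if $A_{a,x}$ is computable from $(a,x)$ and there is a computable $f$ such that

$$\min x,\ \min x'\ge f(a,k)\quad\Longrightarrow\quad A_{a,x}\equiv_k A_{a,x'}.$$

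Interpretations preserve convergence. A sentence *separates* two families $A,B$ *at $a$* if it is true in $A_{a,x}$ and false in $B_{a,x}$ for all large $x$.

**Lemma 1.** Let $A,B$ be convergent families. Suppose that some sentence of $\mathcal S$ separates them at $a$ if and only if $a\notin K$. Then $\mathcal S$ has no effective syntax.

*Proof.* We can decide whether a given sentence separates the families at $a$, by evaluating it at one sufficiently large $x$. Searching an effective syntax for a separating sentence would therefore enumerate the complement of $K$. ∎

### 2.3 Frames

Let $X_0,\dots,X_s$ be disjoint linear orders of sizes $a,x_1,\dots,x_s$. Their disjoint union is a convergent family.

The *$(p,q)$-frame for $(a,x)$* adds two sets $U$ and $V$. Write $p$ as a sum of monomials with coefficient 1. The set $U$ is the disjoint union of the corresponding Cartesian products of the $X_i$, with the summands, the projections and the lexicographic order named. The set $V$ is obtained from $q$ in the same way. Thus $|U|=p(a,x)$ and $|V|=q(a,x)$.

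Frames are interpretable in the orders $X_i$, so they form a convergent family. For fixed $a$, being a frame for some $x$ is a first-order property of finite structures. Frames for other pairs of polynomials are defined in the same way.

### 2.4 Coding by graphs

Two distinct vertices are *twins* if they have the same neighbours. A *fact* of a structure is a true statement $R(\bar c)$.

**Lemma 2.** For every finite relational vocabulary there are interpretations $\operatorname{enc}$, from structures to graphs, and $\operatorname{dec}$, from graphs to structures, such that:

1. $\operatorname{dec}(\operatorname{enc}C)\cong C$.
2. The universe of $\operatorname{dec}G$ is a possibly empty set of vertices of $G$. Adding isolated vertices does not change $\operatorname{dec}G$.
3. An injective homomorphism $G\to G'$ restricts to an injective homomorphism $\operatorname{dec}G\to\operatorname{dec}G'$.
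4. $\operatorname{enc}C$ has no twins and no isolated vertices. It is bipartite, and the interpretation supplies the bipartition.
5. If $C$ is obtained from $C^+$ by deleting facts, then $\operatorname{enc}C$ is an induced subgraph of $\operatorname{enc}C^+$.

*Proof.* Let the symbols be $R_1,\dots,R_m$, with arities at most $b$, and put $N=m+b$. The *branch vertices* of $\operatorname{enc}C$ are the elements of $C$, of kind $0$, and the facts $R_j(\bar c)$, of kind $j$. Attach to each branch vertex of kind $j$ its own leaf and its own cycle of length $2j+6$. Join each fact $R_j(\bar c)$ to each of its entries $c_i$ by a new *connecting path* of length $2N+2i$.

The universe of $\operatorname{dec}G$ consists of the vertices of degree at least 3 that lie on a 6-cycle. Declare $R_j(\bar c)$ true if some vertex of degree at least 3 lies on a $(2j+6)$-cycle and has a simple path of length $2N+2i$ to $c_i$ for each $i$. These conditions assert the existence of subgraphs, which gives (2) and (3).

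In $\operatorname{enc}C$, the branch vertices are exactly those of degree at least 3. A path or cycle using two connecting paths has length at least $4N+4$, which exceeds both $2m+6$ and $2N+2b$. This proves (1).

All the attached cycles and connecting paths have even length. There is no 4-cycle, and no two leaves share a neighbour. This gives (4), and (5) is immediate. ∎

## 3. Proof of Theorem A

We build one structure that displays a bijection $U\to Z$ and another that displays a bijection $Z\to V$. Neither compares $|U|$ with $|V|$. Nevertheless, the first maps into the second when $|U|=|V|$.

### 3.1 Matrices

Order six letters by

$$\bot\ <\ \mathsf L_0,\mathsf L_1\ <\ \mathsf H_0,\mathsf H_1\ <\ \top.$$

The two *low* letters $\mathsf L_e$ are incomparable, as are the two *high* letters $\mathsf H_e$. Each low letter is below both high letters.

For nonempty finite sets $U,Z,V$, consider matrices of letters with rows indexed by $U\times Z$ and columns indexed by $Z\times V$. A matrix is

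- *overfull* if it contains $\top$, or some column contains both $\mathsf H_0$ and $\mathsf H_1$;
- *underfull* if it contains $\bot$, or some row contains both $\mathsf L_0$ and $\mathsf L_1$.

A matrix that is neither overfull nor underfull is of one of two kinds.

- It is *high* if some row has only high entries. All such rows are equal, and their subscripts form the characteristic function of a relation $g\subseteq Z\times V$.
- Otherwise it is *low*. Each row then contains low entries, all equal. Their subscripts form the characteristic function of a relation $f\subseteq U\times Z$.

A matrix is *accepted* in three cases: it is overfull; it is low and $f$ is a bijection $U\to Z$; or it is high and $g$ is not a bijection $Z\to V$.

**Lemma 3.** Suppose $|U|\ne|V|$. If $\mu\le\mu'$ entrywise and $\mu$ is accepted, then $\mu'$ is accepted.

*Proof.* Being overfull passes upwards, and being underfull passes downwards. We may assume that $\mu'$ is not overfull. Then $\mu$ is not overfull, so it is not underfull because it is accepted. Hence $\mu'$ is not underfull either.

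If $\mu$ is high, its high rows are unchanged in $\mu'$, so $g$ is unchanged. If both matrices are low, each low entry of $\mu'$ is also the corresponding entry of $\mu$, so $f$ is unchanged. If $\mu$ is low and $\mu'$ is high, then $|Z|=|U|\ne|V|$, so $g$ is not a bijection. ∎

### 3.2 The sentences

The vocabulary contains the frame symbols $R$, a second symbol $\bar R$ for each of them, binary symbols $\preceq$ and $S$, unary symbols $\mathrm{Min}$ and $\mathrm{Max}$, and 5-ary symbols $P_0,P_1$.

We first prevent the frame from growing, using a positive variant of Tait's device (compare [2, 25]). Write ${\downarrow}z=\{y:y\preceq z\}$. A *chain* is a nonempty sequence $z_1,\dots,z_m$ of distinct elements such that $\mathrm{Min}(z_1)$, $S(z_i,z_{i+1})$ for $i<m$, and $z_i\preceq z_j$ for $i\le j$. It is *exact* if ${\downarrow}z_j=\{z_1,\dots,z_j\}$ for every $j$.

The statement "$z$ ends an exact chain" is first-order. It says that:

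- $\preceq$ linearly orders ${\downarrow}z$, with greatest element $z$;
- ${\downarrow}y\subseteq{\downarrow}z$ for all $y\in{\downarrow}z$;
- the least element satisfies $\mathrm{Min}$, and consecutive elements satisfy $S$.

The existence of an inexact chain is also first-order. A shortest inexact chain either has one element, or consists of an exact chain ending in $z$ followed by some $z'\notin{\downarrow}z$ with $S(z,z')$ and ${\downarrow}z'\supsetneq{\downarrow}z\cup\{z'\}$.

Call a set $W$ of elements an *$a$-base* if:

- for each frame symbol $R$, every tuple from $W$ lies in exactly one of $R$ and $\bar R$;
- the frame symbols make $W$ the disjoint union of a $(p,q)$-frame for some $(a,x)$ and a nonempty bare set $Z$.

An $a$-base has a matrix. For a cell $c\in(U\times Z)\times(Z\times V)$, let $P_e(c)=\{\alpha:P_e(c,\alpha)\}$, where $\alpha$ ranges over the whole structure. The entry at $c$ is given by the table.

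| Condition | Entry |
|---|---|
| $P_0(c)$ and $P_1(c)$ are empty | $\bot$ |
| $P_e(c)$ is a singleton and $P_{1-e}(c)$ is empty | $\mathsf L_e$ |
| they are equal singletons | $\mathsf H_0$ |
| they are distinct singletons | $\mathsf H_1$ |
| one of them has at least two elements | $\top$ |

Let $\varphi_a$ be the first-order sentence saying that at least one of the following holds:

(i) some chain is inexact;

(ii) some tuple lies in both $R$ and $\bar R$, for some frame symbol $R$;

(iii) some exact chain ends in $\mathrm{Max}$, and its elements form an $a$-base whose matrix is accepted.

**Lemma 4.** If $a\notin K$, then $\varphi_a$ is preserved under injective homomorphisms of finite structures.

*Proof.* Let $h:C\to C'$ be an injective homomorphism. It preserves (ii). It preserves (i) because it sends a chain with an extra predecessor to a chain with an extra predecessor.

So suppose that $W$ witnesses (iii) in $C$, and that $C'$ satisfies neither (i) nor (ii). Then $h(W)$ is a chain ending in $\mathrm{Max}$, and it is exact. Since (ii) fails, $h:W\to h(W)$ is an isomorphism for all the symbols $R,\bar R$. Thus $h(W)$ is an $a$-base.

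The map $h$ injects $P_e(c)$ into $P_e(h(c))$ and preserves equality and inequality. So matrix entries can only increase. As $|U|=p(a,x)>q(a,x)=|V|$, Lemma 3 shows that $h(W)$ witnesses (iii). ∎

### 3.3 The families

To define $A_{a,x}$, take the frame for $(a,x)$ and let $Z$ be a copy of $U$. To define $B_{a,x}$, let $Z$ be a copy of $V$ instead. In both cases, $\bar R$ is the complement of $R$ on this base. The order $\preceq$ is the concatenation of $X_0,\dots,X_s,U,V,Z$, with its successor relation and endpoints as $S,\mathrm{Min},\mathrm{Max}$. For every cell $c=(i,j)$, add two elements $\alpha_{c,0},\alpha_{c,1}$ outside the base.

- In $A_{a,x}$, let $f$ be the characteristic function of the copying bijection $U\to Z$. For each cell, add the fact $P_{f(i)}(c,\alpha_{c,0})$.
- In $B_{a,x}$, let $g$ be the characteristic function of the copying bijection $Z\to V$. For each cell, add the facts $P_0(c,\alpha_{c,0})$ and $P_1(c,\alpha_{c,g(j)})$.

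The entry at $(i,j)$ is $\mathsf L_{f(i)}$ in the first structure and $\mathsf H_{g(j)}$ in the second. In both, the chains are the initial segments of the base, and they are exact. Therefore $A_{a,x}\models\varphi_a$ and $B_{a,x}\not\models\varphi_a$.

Let $A^+_{a,x}$ and $B^+_{a,x}$ be obtained by including all four facts $P_e(c,\alpha_{c,e'})$ for every cell. Suppose $p(a,x)=q(a,x)$, and identify the two bases in order. Swap $\alpha_{c,0}$ and $\alpha_{c,1}$ exactly when $f(i)=g(j)=1$. This defines an isomorphism $A^+_{a,x}\to B^+_{a,x}$ that sends every fact of $A_{a,x}$ to a fact of $B_{a,x}$.

Now apply Lemma 2, suppressing the indices $a,x$. Put

$$G=\operatorname{enc}A^+,\qquad G'=\operatorname{enc}B^+,\qquad \gamma_a=\varphi_a\circ\operatorname{dec}.$$

Let $P$ and $P'$ be the vertex sets of $\operatorname{enc}A$ and $\operatorname{enc}B$. The pairs $(G,P)$ and $(G',P')$, with their bipartitions, are interpretable in the frame and hence convergent. We have shown:

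**(a)** $\gamma_a$ is true in $G[P]$ and false in $G'[P']$.

**(b)** If $a\notin K$, then $\gamma_a$ is preserved under injective homomorphisms of graphs.

**(c)** If $p(a,x)=q(a,x)$, there is an isomorphism $G\to G'$ that respects the bipartitions and maps $P$ into $P'$.

### 3.4 The six kinds of maps

In each case we apply one interpretation to both pairs. For $a\notin K$ we give a preserved sentence separating the resulting families. For $a\in K$, property (c) gives maps of the required kind from the first family to the second for arbitrarily large $x$, so no preserved sentence separates them. Lemma 1 then applies.

**Embeddings and injective homomorphisms.** Use $G[P]$, $G'[P']$ and $\gamma_a$. The map in (c) restricts to an embedding.

**Bijective homomorphisms.** Keep all vertices of $G$ and $G'$, but only the edges inside $P$ and $P'$. Isolated vertices do not affect $\gamma_a$, and the map in (c) is a bijective homomorphism.

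**Monotonicity in a unary predicate.** Use $(G,P)$, $(G',P')$ and the relativisation of $\gamma_a$ to the predicate.

**Strong homomorphisms.** Use the twin-free graphs $G[P]$ and $G'[P']$, and the sentence saying that $\gamma_a$ holds after twins are identified. A strong homomorphism sends vertices with different neighbourhoods to vertices with different neighbourhoods. So, after choosing representatives, it induces an embedding between the twin quotients. By (b), the sentence is preserved. The embedding from (c) is strong.

**Surjective and strong surjective homomorphisms.** Call a graph *saturated* if any two nonadjacent vertices, possibly equal, have a common neighbour. Let $\gamma_a^*$ say:

> There is a triangle, or the graph is saturated and its vertices without twins induce a model of $\gamma_a$.

Let $a\notin K$, let $H\models\gamma_a^*$, and let $h:H\to H'$ be a surjective homomorphism. We may assume that $H'$ has no triangle. Then $H$ has none, so $H$ is saturated. By surjectivity, so is $H'$.

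The map $h$ is strong. Otherwise two nonadjacent vertices and a common neighbour would map to a triangle. Since $h$ is strong and surjective, two vertices have the same neighbourhood exactly when their images do. Hence $h$ embeds the twinless part of $H$ into the twinless part of $H'$. By (b), $H'\models\gamma_a^*$.

It remains to construct the families. Add one isolated vertex to each side of $G$, and let $(m_{uv})$ be the resulting biadjacency matrix over $\mathbb F_2$. Any two distinct rows differ somewhere, by Lemma 2(4), and agree in the added column. The same holds for columns.

Let $T(G)$ have vertices $(u,\varepsilon)$, for $u$ in the enlarged graph and $\varepsilon\in\mathbb F_2$. Join the *partners* $(u,0)$ and $(u,1)$. For $u,v$ on opposite sides, join $(u,\varepsilon)$ to $(v,\eta)$ when $\varepsilon+\eta+m_{uv}=1$. Then:

- $T(G)$ has no triangle. Two vertices of a triangle would lie on the same side and so be partners, but partners have no common neighbour.
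- $T(G)$ is saturated. For nonadjacent vertices on opposite sides, the partner of either is a common neighbour. For vertices on the same side, use the fact that two rows (or columns) both agree somewhere and differ somewhere.
- $T(G)$ has no twins. Each vertex has its partner as its only neighbour on its own side, and has at least two neighbours on the other side.
- $P\times\{0\}$ induces a copy of $G[P]$.

Replace every vertex outside $P\times\{0\}$ by two twins, and call the result $T(G,P)$. It is saturated and triangle-free, and its twinless part is $G[P]$. By (a), $\gamma_a^*$ separates $T(G,P)$ from $T(G',P')$.

The map in (c) induces an isomorphism $T(G)\to T(G')$. Identifying a pair of twins whenever its image lies in $P'\times\{0\}$ gives a strong surjective homomorphism $T(G,P)\to T(G',P')$. This proves Theorem A for graphs.

### 3.5 Other vocabularies

Let $R\in\sigma$ have arity at least 2. Turn a graph into a $\sigma$-structure by declaring $R(u,v,\bar w)$ true exactly when $uv$ is an edge, and leaving the other relations empty. This preserves convergence and each kind of map.

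Conversely, in a $\sigma$-structure call distinct elements $u,v$ adjacent if $R(u,v,\dots,v)$ or $R(v,u,\dots,u)$. Read each separating sentence in this graph, and add the disjunct $\exists u\,R(u,\dots,u)$. This disjunct is preserved by all homomorphisms. Between structures in which it fails, a map of any of our kinds induces a graph map of the same kind. So Lemma 1 applies again, and Theorem A is proved. ∎

## 4. Proof of Theorem B

We construct a gadget with two size parameters $d,n$ that stores one bit. If $d\ge2^n$, a fixed sentence reads the bit using any linear order. If $n=2^d-1$, no fixed order-invariant sentence reads it for all large $d$. We then make these two cases correspond to $p>q$ and $p=q$, while keeping the families convergent.

### 4.1 The gadget

Let $D$ be a set of size $d\ge2$, and let $I=\{1,\dots,n\}$. For each $\delta\in D$, take a finite linear order $O_\delta$ with at least two elements, called an *axis*. Identify it with a set of reals with unit spacing, symmetric about $0$.

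Put $C=\prod_\delta O_\delta$, with the maximum norm. Let $\Sigma\subseteq C$ consist of the points having some coordinate at an end of its axis.

Define a graph $Y$, with loops allowed, on $\{*\}\cup(\Sigma\times I)$. It has a loop at $*$ and the following edges:

- *spoke edges* from $*$ to $(u,1)$, and from $(u,i)$ to $(u,i+1)$;
- *level edges* from $(u,i)$ to $(v,i)$ whenever $\|u-v\|\le1$, including loops;
- *rim edges* from $(u,n)$ to $(w,n)$ whenever $\|u+w\|\le1$.

In the last case, call $(u,w)$ a *rim pair*. The rim edges form a discrete version of the Borsuk graph of Erdős and Hajnal [11]. Each rim pair gives a closed walk

$$\ell(u,w):\quad *,\ (u,1),\dots,(u,n),\ (w,n),\dots,(w,1),\ *.$$

A *cover* consists of a set $\hat Y$, a two-to-one map $\hat Y\to Y$, and a perfect matching between the two fibres over each edge. Over loops the matching is the identity.

A *section* chooses one point in each fibre. It labels an edge by $0\in\mathbb F_2$ if the chosen points are matched, and by $1$ otherwise. Changing the section adds a labelling of the form $\partial b(yy')=b(y)+b(y')$. So the sum of the labels along a closed walk, its *holonomy*, is independent of the section. The cover is *flat* if all closed walks of length 4 have holonomy $0$.

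**Lemma 5.** In a flat cover, all the walks $\ell(u,w)$ have the same holonomy, which we call the *twist*. If $d\ge2^n$, then for every section there is a rim pair $(u,w)$ whose two spokes carry the same sequence of labels. For every such pair, the label of its rim edge is the twist.

*Proof.* Suppose $(u,w)$ and $(u',w')$ are rim pairs with $\|u-u'\|\le1$ and $\|w-w'\|\le1$. Corresponding vertices of their walks are adjacent. Summing the holonomies of the resulting squares shows that the two walks have equal holonomy.

One such step leads from $(u,w)$ to $(u,-u)$. Moreover $\Sigma$ is connected under steps of norm at most 1, because $d\ge2$. So all the pairs $(u,-u)$ are linked by such steps, which proves the first assertion.

Let $Q$ be the boundary of the convex hull of $C$. Radial projection identifies $Q$ with $S^{d-1}$ and respects antipodes. Every point of $Q$ is within $1/2$ of a point of $\Sigma$. For $\pi\in\mathbb F_2^n$, let $Q_\pi$ consist of the points of $Q$ within $1/2$ of some $u\in\Sigma$ whose spoke has label sequence $\pi$. These $2^n\le d$ closed sets cover $Q$.

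The Lyusternik–Shnirelman theorem says that in any cover of $S^{d-1}$ by $d$ closed sets, one set contains two antipodal points [20, Theorem 2.1.1]. Thus there are $\xi\in Q$ and $u,w\in\Sigma$ with equal spoke labels such that $\|u-\xi\|\le1/2$ and $\|w+\xi\|\le1/2$. Then $(u,w)$ is a rim pair. For any such pair, the spoke labels cancel in the holonomy of $\ell(u,w)$. ∎

In the *standard gadget*, $n\ge3$ and each axis is a separate copy of $\{-n,\dots,n\}$. An edge labelling $\omega$ that vanishes on loops defines a cover on $Y\times\mathbb F_2$, by matching $(y,\varepsilon)$ with $(y',\varepsilon+\omega(yy'))$. Labellings that differ by some $\partial b$ give isomorphic covers of $Y$.

Let $\omega_0=0$, and let $\omega_1$ be the indicator of the rim edges. No rim edge is a level edge, because $\|u\|=n\ge3$ on $\Sigma$.

Both $\omega_0$ and $\omega_1$ are flat. Indeed, a closed walk of length 4 that uses a rim edge cannot reach $*$. If it used an odd number of rim edges, its initial $\Sigma$-component would satisfy $\|2u\|\le4$, which is impossible. The twist of $\omega_e$ is $e$.

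**Lemma 6.** In the standard gadget there are labellings $\eta_1,\dots,\eta_n$, each of the form $\omega_1+\partial b_j$, such that at most $d$ of them are nonzero on any one edge.

*Proof.* Order $D$. For $u\in\Sigma$ and $1\le j\le n$, consider the first coordinate of $u$ with absolute value at least $j$. Let $s_j(u)$ be $0$ if this coordinate is positive and $1$ if it is negative. Then $s_j(-u)=s_j(u)+1$.

Suppose $\|u-v\|\le1$ and $s_j(u)\ne s_j(v)$. Then some coordinate satisfies $\{|u_\delta|,|v_\delta|\}=\{j-1,j\}$. For given $u,v$, this happens for at most $d$ values of $j$.

Put $b_j(u,i)=s_j(u)$ for $i\ge j$, and let $b_j$ vanish elsewhere. Set $\eta_j=\omega_1+\partial b_j$. On a spoke edge entering level $i$, only $\eta_i$ can be nonzero. On a level edge, $\eta_j$ is $0$ or $s_j(u)+s_j(v)$. On a rim edge it is $s_j(-u)+s_j(w)$, where $\|-u-w\|\le1$. The bound follows. ∎

### 4.2 A composition lemma

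Let $M$ be a finite structure with a distinguished linearly ordered subset $L$. A structure $E$ is *layered over $L$* by a map $\lambda:E\to L$ if every tuple in a relation of $E$ lies within one layer $\lambda^{-1}(i)$ or within two consecutive layers. Write $M*E$ for the disjoint union of $M$ and $E$ together with the graph of $\lambda$.

The *$k$-window* at $i\in L$ is the substructure of $E$ on the layers $i+e$ with $|e|\le4^k$. It has a unary predicate for each offset $e$, empty if that layer does not exist. Let $M^{(k)}$ be $M$ with each $i\in L$ coloured by the $\equiv_k$-class of its $k$-window. The next proof adapts the usual argument for Hanf locality [17, Chapter 4].

**Lemma 7.** If $M^{(k)}\equiv_{k+4^k}M'^{(k)}$, then $M*E\equiv_k M'*E'$.

*Proof.* The *shadow* of an element of $M$ is itself, and the shadow of $c\in E$ is $\lambda(c)$. With $j$ rounds left in the Ehrenfeucht–Fraïssé game, Duplicator maintains two conditions.

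1. The shadows form a winning position, with $j+4^k$ rounds left, on $M^{(k)}$ and $M'^{(k)}$. In particular, their colours agree, as do their signed distances in $L$ up to $4^k$.
2. Restrict $E$ and $E'$ to the layers within distance $4^j$ of their pebbled elements, and mark these layers by their offsets from each such element. The two pebbled structures are $\equiv_j$-equivalent.

Both conditions hold initially. A move in $M$ is answered using (1), and (2) survives by restriction. By symmetry, it remains to answer a move $c\in E$.

Suppose $\lambda(c)$ is within $3\cdot4^{j-1}$ of the layer of an earlier pebble in $E$. Answer using (2). The answer has the same offset from the corresponding pebble, so its shadow is the answer forced by (1). All layers and marks needed at radius $4^{j-1}$ were present at radius $4^j$. Thus (2) survives by restriction.

Otherwise, answer $\lambda(c)$ by some $i'$ using (1). Then $i'$ is also farther than $3\cdot4^{j-1}$ from all pebbled layers, and it has the same colour as $\lambda(c)$. Use the equivalence of the two windows to answer $c$ in layer $i'$. On both sides, the new interval of radius $4^{j-1}$ is neither overlapping with nor adjacent to the old ones. So (2) follows by restriction and disjoint union.

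At the end, (1) and (2) give a partial isomorphism. ∎

For a nonempty linear order $L\cong\{0,\dots,m-1\}$, let $\operatorname{Exp}L$ be the linear order $\{1,\dots,2^m-1\}$. Equip it with the *parent map* $z\mapsto\lfloor z/2\rfloor$ for $z>1$, and the *depth map* $z\mapsto\lfloor\log_2z\rfloor\in L$. The ancestor relation is not included. Let $\exp M$ be $M$ with $\operatorname{Exp}L$ attached as its new distinguished order.

**Lemma 8.** There is a computable function $\kappa$ such that $M\equiv_{\kappa(k)}M'$ implies $\exp M\equiv_k\exp M'$.

*Proof.* The order on $\operatorname{Exp}L$ is definable from the depth map, the order on $L$, and the orders within each depth. So it suffices to treat the version in which only elements of equal depth are compared. That version is layered over $L$.

A window whose least depth is $b$ is an ordered sequence of $2^b$ identical complete binary trees. For a fixed set of occupied offsets, its $\equiv_k$-class is the same for all $b\ge k$: Duplicator plays the linear-order game on the trees and copies positions within trees.

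Hence the colour of $i$ depends only on its distances from the two ends of $L$, truncated at $4^k+k$. The colouring is therefore uniformly definable in $M$, with computably bounded rank. Apply Lemma 7. ∎

Define $t_1=2$ and $t_{j+1}=2^{t_j}-1$. Then $t_j\ge j+1$ and $t_{j+2}\ge2^{t_j}$. We also need:

$$\text{for each } m\ge1,\text{ the residue of } t_j \text{ modulo } m \text{ is constant for } j\ge m. \tag{$\dagger$}$$

To prove this by induction, write $m=2^em'>1$ with $m'$ odd. For $j\ge m$ we have $t_j\equiv-1\pmod{2^e}$. By Euler's theorem, $t_j\bmod m'$ is determined by $t_{j-1}\bmod\phi(m')$. The latter is constant because $\phi(m')\le m-1$.

### 4.3 The structures

Let $M_{a,x}$ be the $(3p,3q+1)$-frame for $(a,x)$, together with two copies $X',X''$ of $X_1$ and a new point $o$. Its distinguished order is

$$L=U+X'+\{o\}+X''+V^{\mathrm{op}}.$$

This family is convergent. Attach layers over $L$ as follows.

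- Over the first element of $U$, put a two-element linear order. Each later layer over $U$ is $\operatorname{Exp}$ of the preceding layer.
- Each layer over $X'$ is a bare linear order, linked to the preceding layer by an order isomorphism. Call the last one $D$.
- Do the same from the right end of $L$, through $V^{\mathrm{op}}$ and $X''$. Call the layer next to $o$ on this side $I$.
- Over $o$, put a gadget on $D$ and $I$ with a flat cover.

The gadget layer consists of the axes, with their orders, reflections and map to $D$; the set $C$, with its coordinate relation; the set $Y$, with its projections to $C$ and $I$; and the cover. No section is named. The size parameters are

$$d=t_{3p(a,x)},\qquad n=t_{3q(a,x)+1}.$$

Let $\mathcal K_a$ be the class of all structures obtained in this way, for any $x$, any axes and any flat cover. All layers share one fixed finite vocabulary.

The class $\mathcal K_a$ is first-order definable among finite structures. Only two conditions need comment.

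- A layer is $\operatorname{Exp}$ of its neighbour exactly when the depth map is monotone and onto, the least depth has one element, and the parent map sends each later depth monotonically and two-to-one onto the preceding one.
- The set $C$ is the full product exactly when it is nonempty, each point has one coordinate on each axis, points are determined by their coordinates, and any single coordinate can be changed arbitrarily.

For $e\in\{0,1\}$, let $S^e_{a,x}\in\mathcal K_a$ have the standard gadget with labelling $\omega_e$. Its *standard order* lists $M_{a,x}$ sort by sort, followed by the layers in the order of $L$. Each layer other than the gadget has its own order. The sorts of the gadget are ordered lexicographically, including $\hat Y=Y\times\mathbb F_2$.

**Lemma 9.** With their standard orders, the families $S^0$ and $S^1$ are convergent.

*Proof.* Fix $e$, and include the order of the gadget layer in the layered structure. The global order is then definable, so it suffices to apply Lemma 7.

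Fix $k$. We claim that, once $x$ exceeds a computable bound, the colour of $i\in L$ depends only on which of the five blocks contains it and on its distances from the ends of that block, truncated at a computable bound. Note that all four blocks other than $\{o\}$ have size at least $\min x$.

*Windows not containing $o$.* By symmetry, consider those to the left of $o$. Let $c$ be a threshold chosen below. A window that starts within the first $c$ layers is determined by its position once $x$ is large.

Any other such window is preceded by a layer of size at least $c$. Regard that layer as a bare linear order. The window is interpretable in the result of applying at most $2\cdot4^k+1$ operations to this order, each being $\exp$ or copying. The sequence of operations is determined by the truncated position of the window relative to the end of $U$. By Lemma 8, we can compute $c$ so that, for each such sequence, all starting orders of size at least $c$ give $\equiv_k$-equivalent windows.

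*Windows containing $o$.* If $x_1>2\cdot4^k$, their other layers are copies of $D$ or $I$. Such a window is interpretable in the disjoint union of $I$ and the structure $\Pi$ consisting of $D$, the axes and $C$, with their relations and orders.

We use the Feferman–Vaught theorem for generalised powers [12], in the following form. Equip $O^D$ with a fixed finite list of relations, each given by a monadic second-order condition over $(D,<)$ on finitely many sets of the form

$$\{\delta\in D: O\models\theta(c_1(\delta),\dots,c_m(\delta))\},\qquad \theta\text{ first-order}.$$

For every rank $k_1$ one can compute $k_2$ such that the $\equiv_{k_1}$-class of this power depends only on the $\equiv_{k_2}$-class of $O$ and on the rank-$k_2$ monadic theory of $(D,<)$.

Take $O=\{-n,\dots,n\}\cup\{\bot\}$, with order and reflection. Then $\Pi$ is interpretable in such a power. Points of $C$ are the functions that avoid $\bot$. Points of the axes are the functions with exactly one value other than $\bot$, and elements of $D$ are represented by the zeros of the axes. All the required relations, including the lexicographic orders, have the permitted form.

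The structure $O$ is interpretable in $I$, so its $\equiv_{k_2}$-class is constant once $n$ exceeds a computable bound. By Büchi's theorem [6], the rank-$k_2$ monadic theory of a finite linear order depends only on its size modulo $m$, once that size is at least $d_0$, where $m$ and $d_0$ are computable. By $(\dagger)$, this theory of $D$ is also constant once $x$ exceeds a computable bound. This proves the claim.

For large $x$, then, $M^{(k)}_{a,x}$ is obtained from $M_{a,x}$ by a fixed definable colouring of computably bounded rank. Convergence of $M_{a,x}$ and Lemma 7 finish the proof. ∎

### 4.4 Separability

**Lemma 10.** An order-invariant sentence separates $S^1$ from $S^0$ at $a$ if and only if $a\notin K$.

*Proof.* Suppose $a\notin K$. Then $p\ge q+1$ for every $x$, so every member of $\mathcal K_a$ satisfies

$$d=t_{3p}\ge t_{3q+3}\ge2^{t_{3q+1}}=2^n.$$

A linear order determines a section, by choosing the smaller point of each fibre. Let $\chi_a$ say:

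> The structure belongs to $\mathcal K_a$, and for this section some rim pair has equal spoke labels and a rim edge labelled $1$.

This is first-order. By Lemma 5, it holds exactly on the members of $\mathcal K_a$ with twist $1$, whatever the order. So it is order-invariant and separates the families.

Now suppose $a\in K$, and that an order-invariant sentence $\psi$ separates them. We derive small circuits for parity, as in the locality arguments of [4]. Choose a large $x$ with $p(a,x)=q(a,x)$. Then $n=2^d-1$.

Since $d\ge3p$ and $p\ge a+\sum_i x_i$, the structure $M_{a,x}$ has $O(d)$ elements. Each layer other than the gadget has at most $n$ elements, and the gadget has $O(n(2n+1)^d)$. So the total size is $2^{O(d^2)}$.

For $\beta\in\mathbb F_2^n$, let $S_\beta$ have the same universe, order and relations as $S^0_{a,x}$, except that its cover has the labelling

$$\sum_j\beta_j\eta_j=\Big(\sum_j\beta_j\Big)\omega_1+\partial\Big(\sum_j\beta_jb_j\Big).$$

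Without the auxiliary order, $S_\beta$ is isomorphic to $S^e_{a,x}$, where $e=\sum_j\beta_j$. By invariance, $S_\beta\models\psi$ exactly when $\beta$ has odd parity.

By Lemma 6, each atomic statement about $S_\beta$ depends on at most $d$ bits of $\beta$. It is therefore computed by a disjunctive normal form with at most $2^d$ terms. Replace the quantifiers of $\psi$ by unbounded conjunctions and disjunctions. This gives a circuit for parity on $n$ bits, of fixed depth and of size

$$2^{O(d^2)}=2^{O(\log^2n)}.$$

Håstad [14], sharpening [13, 15], proved that depth-$h$ circuits for parity need size $2^{\Omega(n^{1/(h-1)})}$. Since $n$ can be taken arbitrarily large, this is a contradiction. ∎

Lemmas 1, 9 and 10 prove Theorem B for one fixed vocabulary.

For graphs, use the families $\operatorname{enc}S^e_{a,x}$. An order on a structure definably induces an order on its encoding, so these ordered families are convergent. If $a\notin K$, then $\chi_a\circ\operatorname{dec}$ is order-invariant on all graphs and separates them. Conversely, an order-invariant graph sentence $\psi$ that separates them gives the order-invariant separator $\psi\circ\operatorname{enc}$ of $S^1$ and $S^0$. So Lemma 1 applies.

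The two interpretations of Section 3.5 transfer the result in the same way to any vocabulary with a symbol of arity at least 2. This completes the proof of Theorem B. ∎

**Remark.** The sentences $\chi_a$ use the order only to choose from two-element sets. They can therefore be written with Hilbert's choice operator $\varepsilon$, and for $a\notin K$ they are invariant under the choices made. Conversely, $\varepsilon$-invariant sentences translate computably into order-invariant ones, by always choosing the least element. The same proof thus shows that $\varepsilon$-invariant first-order logic [21] has no effective syntax.
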